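\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Shape theorem for the subcritical mobile geometric graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Poisson system of independent Brownian particles in $\R^d$, in which a message passes instantly between particles within distance one, and hence across whole clusters. For every intensity $\lambda$ below the percolation threshold $\lambda_c$, we prove that the informed particles at time $t$ are those in a ball of radius $v(\lambda)t$, up to an error $t^{1/2+\eps}$.

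We also show that the speed $v$ is a continuous increasing bijection from $(0,\lambda_c)$ onto $(0,\infty)$. In particular, it diverges at the threshold. As an application, we obtain the first-order asymptotics of the broadcast time on a large torus throughout the subcritical phase.
\end{abstract}

\section{Introduction}

Growth processes carried by moving particles serve as models for epidemics, rumours and wireless communication. A standard setting is the dynamic Boolean model of van den Berg, Meester and White~\cite{BMW}, also called the mobile geometric graph~\cite{PSSS}. Its vertices are Brownian particles, and two of them are adjacent whenever they are close. Transmission is much faster than motion, so a message is taken to cross a connected component instantly.

Above the percolation threshold, the giant component does most of the work, and a message reaches every vertex of a large torus in polylogarithmic time~\cite{PSSS}. Below the threshold, the message has to alternate between crossing finite clusters and waiting for new contacts. Its range is then known to grow linearly~\cite{Gracar,HL}, but to the best of our knowledge the existence of an asymptotic speed has remained open. The subadditive ergodic theorem does not apply directly, because the message reaches a given place at a random time, when the particles around it are no longer in equilibrium. For random walks on $\Z^d$ that transmit when they share a site, this difficulty was overcome by Kesten and Sidoravicius~\cite{KS08}.

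Here we prove that the speed exists in the whole subcritical phase, with a polynomial rate of convergence, and we describe its dependence on the intensity up to the threshold.

\subsection{Model}
\textbf{The particles.} Let $d\ge2$ and $\lambda>0$. Particles start from the points of a Poisson process of intensity $\lambda$ in $\R^d$ and perform independent standard Brownian motions. We identify a particle with its trajectory $w:[0,\infty)\to\R^d$, and write $\Pi$ for the set of particles. At each fixed time, the positions form a Poisson process of intensity $\lambda$. Joining those at distance at most $1$ gives the \emph{Gilbert graph}, whose critical intensity for percolation is denoted by $\lambda_c\in(0,\infty)$.

\medskip\noindent
\textbf{The message.} A \emph{relay} from $(w,s)$ to $(w',t)$ consists of particles $w=w_0,\dots,w_m=w'$, with $m\ge0$, and times $s=t_0\le t_1\le\dots\le t_{m+1}=t$ such that
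\[
|w_{i-1}(t_i)-w_i(t_i)|\le1\qquad(1\le i\le m).
\]
We call $w_i$ the \emph{carrier} during $[t_i,t_{i+1}]$. The position of the carrier moves continuously, apart from jumps of length at most $1$. We write $(w,s)\to(w',t)$ if such a relay exists. This means that a message held by $w$ at time $s$ is known to $w'$ at time $t$.

\subsection{Results}
Our first result is a shape theorem with an error bound.

\begin{theorem}\label{thm:shape}
For every $\lambda\in(0,\lambda_c)$ there exists $v(\lambda)\in(0,\infty)$ with the following property. Almost surely, for every $\eps>0$, every particle $w$, all large enough $t$ and every particle $w'$,
\begin{align*}
|w'(t)-w(0)|\le v(\lambda)t-t^{1/2+\eps}\quad&\Longrightarrow\quad (w,0)\to(w',t),\\
|w'(t)-w(0)|\ge v(\lambda)t+t^{1/2+\eps}\quad&\Longrightarrow\quad (w,0)\not\to(w',t).
\end{align*}
\end{theorem}

A version that is uniform over sources and starting times is given in Proposition~\ref{prop:cone}. Our second result describes the speed as a function of the intensity.

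\begin{theorem}\label{thm:speed}
The map $v:(0,\lambda_c)\to(0,\infty)$ is a continuous and strictly increasing bijection. In particular, $v(\lambda)\to\infty$ as $\lambda\uparrow\lambda_c$. Moreover, $\lambda^{-1/d}v(\lambda)$ is non-decreasing.
\end{theorem}

\begin{remark}[The critical intensity]
By monotonicity in $\lambda$, the two theorems imply that at $\lambda_c$ the range of the message grows faster than linearly, almost surely.
\end{remark}

Finally, consider the same system on the torus $(\R/L\Z)^d$. The \emph{broadcast time} $T_{\rm br}(w)$ is the first time at which all particles know a message held by $w$ at time $0$.

\begin{corollary}[Broadcast time]\label{cor:torus}
Let $\lambda\in(0,\lambda_c)$ and $\eps>0$. With probability tending to $1$ as $L\to\infty$, every particle $w$ satisfies
\[
\Big|T_{\rm br}(w)-\frac{\sqrt d\,L}{2v(\lambda)}\Big|\le L^{1/2+\eps}.
\]
\end{corollary}

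\subsection{Proof structure}
\textbf{Proof of Theorem~\ref{thm:shape}.} We start from crude estimates. In a window of size polynomial in $n$, the message travels everywhere at a speed between $n^{-\delta}$ and $n^\delta$, for arbitrarily small $\delta>0$. These estimates need only union bounds.

The main step is to show that the time needed to travel distance $n$ is concentrated. We reveal the entire trajectory of every particle that the message has approached by time $k$. This exposes information about the distant future. However, the revealed particles spread diffusively, while the message spreads at speed at least $n^{-\delta}$. So the whole region they can visit may be declared informed, at the price of a delay $n^{O(\delta)}$. After this, the revealed particles are of no use to the message, and the others are still Poisson. The resulting martingale has increments $n^{O(\delta)}$.

Concentration allows us to cut and join relays at arbitrary times. By isotropy, the median passage time is then additive up to an error $n^{1/2+\eps}$, and hence close to a linear function. As this error is much smaller than $n^{1-\delta}$, the crude estimates also show that the slope is positive.

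\medskip\noindent
\textbf{Proof of Theorem~\ref{thm:speed}.} Strict monotonicity comes from Brownian scaling, and continuity from the uniformity of our bounds in $\lambda$. For the divergence, we fix $\lambda_0<\lambda_c$ and add particles to reach $\lambda_c$. Critical clusters provide shortcuts that improve the speed $v(\lambda_0)$ by a factor depending only on $d$. At a fixed large scale, this gain survives a small decrease of the intensity. A renormalisation argument carries it to all larger scales, with the original particles repairing the failures.

\medskip\noindent
\textbf{Proof of Corollary~\ref{cor:torus}.} For times of order $L$, the torus agrees locally with the system in $\R^d$. We apply the uniform version of Theorem~\ref{thm:shape} a bounded number of times.

\subsection{Related works and discussion}
\textbf{Linear bounds.} The model is the case without removal of the Brownian snails of Grimmett and Li~\cite{GL}. For $\lambda<\lambda_c$, a linear upper bound on the range is due to Hartarsky and Lichev~\cite[Appendix A]{HL}; see also~\cite{SIR}. Gracar~\cite{Gracar} proves spreading at positive speed, even with a small recovery rate. A linear lower bound on the subcritical broadcast time appears in~\cite[Proposition 6.1]{Giants}. Our proofs do not use these results.

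\medskip\noindent
\textbf{Shape theorems.} The closest earlier result is that of Kesten and Sidoravicius~\cite{KS08}, which builds on the multiscale estimates of~\cite{KS05} and proceeds through half-space processes. In their model there is no transmission across extended clusters, and hence no counterpart of $\lambda_c$. Beckman, Dinan, Durrett, Huo and Junge~\cite{BDDHJ} prove a shape theorem for the Brownian frog model. There, clusters are crossed instantly, but uninformed particles do not move.

\medskip\noindent
\textbf{Techniques.} Martingale bounds for passage times go back to Kesten~\cite{Kesten}. Revealing a static medium along the growing set was used by Armstrong, Cardaliaguet and Souganidis~\cite{ACS}, and Section~\ref{sec:conc} adapts this idea to a moving medium. The use of concentration and isotropy to obtain almost additivity follows Howard and Newman~\cite{HN}, and we pass from there to linearity by the argument of Hyers~\cite{Hyers}. The recursion in Section~\ref{subsec:blowup} is the usual one in which a bad box must contain two distant bad boxes of the previous scale.

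\medskip\noindent
\textbf{Further questions.} We do not determine the rate at which $v$ diverges, nor the true order of the fluctuations. We also rely on the fact that a particle moves in the same way before and after it is informed.

\subsection{Plan of the paper}
Section~\ref{sec:basic} introduces passage times and states the crude estimates, which are proved in Appendix~\ref{app}. Section~\ref{sec:conc} establishes concentration. Theorem~\ref{thm:shape} is proved in Section~\ref{sec:shape}, and Theorem~\ref{thm:speed} and Corollary~\ref{cor:torus} in Section~\ref{sec:speed}.

\subsection{Notation}
We write $B(x,r)$ for the closed Euclidean ball, $B(r)=B(0,r)$, and $e_1$ for the first basis vector. Unless stated otherwise, $\lambda$ ranges over a fixed compact interval $J\subset(0,\lambda_c)$, and all estimates are uniform over $J$. Constants $c,C$ may change from line to line, and may depend on $d$, $J$ and fixed exponents. The integer $n$ is always large.

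A family of events holds \emph{with overwhelming probability} (w.o.p.) if, for every $D$, each of them fails with probability at most $C_Dn^{-D}$. This property is preserved by intersections of polynomially many members of the family.

\section{Passage times and basic properties}\label{sec:basic}

\subsection{Definitions and standard facts}
The set $\Pi$ is a Poisson process on path space with intensity $\lambda\nu$, where $\nu=\int P_z\,dz$ and $P_z$ is Wiener measure started at $z$. The measure $\nu$ is invariant under isometries of $\R^d$ and under the shifts $w\mapsto w(s+\cdot)$. For $x,y\in\R^d$ and $s\ge0$, define
\[
T_s(y,x)=\inf\big\{t-s:\ (w,s')\to(w',t),\ s'\ge s,\ w(s')\in B(y,1),\ w'(t)\in B(x,1)\big\}.
\]
Its law depends only on $|x-y|$. We write $\varphi(|x-y|)$ for its smallest median.

We use the Mecke formula~\cite[Theorem 4.1]{LP} and Burkholder's inequality~\cite{Burk}, the latter in the form
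\begin{equation}\label{eq:burk}
\|M_H-M_1\|_p\le C_p\sqrt H\,\max_{1\le k<H}\|M_{k+1}-M_k\|_p\qquad(p\ge2)
\end{equation}
for a martingale $M$. We also use sharpness of the phase transition for the Gilbert graph~\cite{MR,Ziesche}: for every $\lambda<\lambda_c$,
\begin{equation}\label{eq:sharp}
\PP\big(\text{a component with a vertex in $B(1)$ has Euclidean diameter at least $r$}\big)\le Ce^{-cr}.
\end{equation}

\subsection{Crude estimates}
Fix $\delta\in(0,1/100]$ and put $h=n^\delta$. Let $G_n$ be the event that the following four properties hold, where all times lie in $[0,n^2]$.
\begin{enumerate}[label=(G.\arabic*)]
\item\label{G1} \emph{(Diffusive motion).} Every particle that visits $B(n^3)$ satisfies, for all $s,t$,
\[|w(t)-w(s)|\le h(|t-s|+1/n)^{1/2}.\]
\item\label{G2} \emph{(Maximal speed).} If $(w,s)\to(w',t)$ and $w(s)\in B(n^2)$, then
\[|w'(t)-w(s)|\le h(1+t-s).\]
\item\label{G3} \emph{(No long vacancy).} For every $z\in B(n^2)$, the ball $B(z,1)$ is visited by a particle during every time interval of length $h$.
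\item\label{G4} \emph{(Minimal speed).} If $w(s),w'(t)\in B(n^2)$ and $t-s\ge h(1+|w'(t)-w(s)|)$, then $(w,s)\to(w',t)$.
\end{enumerate}

\begin{proposition}\label{prop:crude}
For every $\delta\in(0,1/100]$, the event $G_n$ holds w.o.p.
\end{proposition}

The proof is in Appendix~\ref{app}. Letting $n\to\infty$ in \ref{G2} shows that almost surely, a message travels a bounded distance in bounded time. Also, on $G_n$,
\begin{equation}\label{eq:apriori}
(|x|-2)/h-1\le T_0(0,x)\le h(|x|+5)\qquad\text{for }|x|\le2n.
\end{equation}
The lower bound is \ref{G2}. For the upper bound, \ref{G3} gives visits to $B(1)$ during $[0,h]$ and to $B(x,1)$ during $[h(|x|+4),h(|x|+5)]$, and \ref{G4} joins them.

\section{Concentration of passage times}\label{sec:conc}

\begin{proposition}\label{prop:conc}
Let $\eps>0$. Uniformly in $|x|\le2n$, w.o.p.,
\[|T_0(0,x)-\varphi(|x|)|\le n^{1/2+\eps}.\]
\end{proposition}

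Throughout this section we fix $x\in B(2n)$ and $\delta=\min(\eps/10,1/100)$, and we set
\[
T=T_0(0,x),\qquad H=\lceil h(2n+6)\rceil,\qquad \Delta=h^7.
\]
By \eqref{eq:apriori}, $T<H$ on $G_n$. We first describe the filtration and the enlarged sources used in the proof.

\medskip\noindent
\textbf{The exploration.} Call the space-time point $(w'(t),t)$ \emph{informed} if $(w,s)\to(w',t)$ for some $w,s$ with $w(s)\in B(1)$. Put $S_0=\{(0,0)\}$. For $k\ge1$, let $S_k$ be the set of $(y,j)\in\Z^d\times\{0,\dots,k-1\}$ such that $y=0$, or $B(y,\sqrt d)\times[j,j+1]$ contains an informed point. These sets increase with $k$ and are almost surely finite. For a finite set $S$, let $U(S)$ be the set of trajectories that visit $B(y,\sqrt d+1)$ during $[j,j+1]$ for some $(y,j)\in S$.

\begin{lemma}\label{lem:stop}
The $\sigma$-fields $\cF_k=\sigma(S_k,\Pi\cap U(S_k))$, $k\ge1$, form a filtration, and $T\wedge k$ is $\cF_k$-measurable. Given $\cF_k$, the set $\Pi\setminus U(S_k)$ is a Poisson process with intensity $\lambda\nu$ restricted to $U(S_k)^c$.
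\end{lemma}

\begin{proof}
Fix a finite set $S$, and let $S_k'$ be defined like $S_k$ from the configuration $\Pi\cap U(S)$. Consider a relay in $\Pi$ that starts in $B(1)$ and ends by time $k$. If $S_k=S$, all its carriers lie in $U(S)$. The same is true if $S_k'=S$, by induction along the relay. Indeed, the first carrier visits $B(1)$, and each later carrier comes within distance $1$ of a point that is informed in $\Pi\cap U(S)$.

In either case, the two configurations have the same informed points up to time $k$. Thus $\{S_k=S\}=\{S_k'=S\}$ is determined by $\Pi\cap U(S)$, and on this event so are $S_1,\dots,S_k$ and $T\wedge k$. The claims follow because $\Pi\cap U(S)$ and $\Pi\setminus U(S)$ are independent.
\end{proof}

\noindent
\textbf{The enlarged source.} For $0\le k\le H$ and a possible value $S$ of $S_k$, define
\[
Z_k(S)=\big\{(z,t):\ t\ge k,\ |z-y|\le h^5+h(t-j)^{1/2}\text{ for some }(y,j)\in S\big\}.
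\]
For a space-time set $Z$, write $Z+u$ for its translate by $u$ in time. Let $a(Z)$ be the infimum of the times $t$ such that either $(x,t)\in Z$, or some relay starting at a point of $Z$ ends in $B(x,1)$ at time $t$. Let $a^S(Z)$ be the same quantity computed from $\Pi\setminus U(S)$. Set
\[
f_k(S)=\E\big[a(Z_k(S))\big].
\]
By invariance under time shifts,
\begin{equation}\label{eq:shift}
\E\big[a(Z_k(S)+u)\big]=f_k(S)+u\qquad(u\ge0).
\end{equation}
Since $(0,0)\in S$, the set $Z_k(S)$ contains $(x,t)$ for all $t\ge\max(k,4n^2/h^2)$. So for $u\le\Delta$, both $a(Z_k(S)+u)$ and $a^S(Z_k(S)+u)$ are at most $n^2/2$.

We call $S$ \emph{admissible} if $|y|\le n^{3/2}$ for all $(y,j)\in S$. By \ref{G2}, the sets $S_0,\dots,S_H$ are admissible on $G_n$.

\begin{proof}[Proof of Proposition~\ref{prop:conc}]
We rely on three comparisons, which we verify at the end. They hold on $G_n$ for $1\le k\le H$. First, the revealed particles are not needed: for admissible $S$,
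\begin{equation}\label{eq:useless}
a^S(Z_k(S)+u)=a(Z_k(S)+u)\qquad\text{for }u\in\{0,\Delta\}.
\end{equation}
Second, enlarging the source is compensated by a short delay:
\begin{equation}\label{eq:sandwich}
a(Z_k(S_k))\le T\vee k\le a(Z_k(S_k)+\Delta)+h.
\end{equation}
Third, one step of the exploration has a small effect:
\begin{equation}\label{eq:increment}
|f_k(S_k)-f_{k-1}(S_{k-1})|\le2\Delta.
\end{equation}

Let $\bar T=T\wedge n^2$, $M_k=\E[\bar T\mid\cF_k]$ and $Y_k=f_k(S_k)-(k-T)_+$. Note that $Y_0$ is deterministic. By \eqref{eq:useless} and \eqref{eq:sandwich}, on $\{S_k=S\}$ we have
\[
a^S(Z_k(S))-n^2\mathbf 1_{G_n^c}\le\bar T\vee k\le a^S(Z_k(S)+\Delta)+h+n^2\mathbf 1_{G_n^c}.
\]
We take conditional expectations given $\cF_k$. By Lemma~\ref{lem:stop}, this replaces the two variables $a^S$ by their means. For admissible $S$, these means are within $1$ of $f_k(S)$ and $f_k(S)+\Delta$, by \eqref{eq:shift}, \eqref{eq:useless} and Proposition~\ref{prop:crude}. As $\bar T\vee k=\bar T+(k-T)_+$ and $(k-T)_+$ is $\cF_k$-measurable, we obtain
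\[
|M_k-Y_k|\le2\Delta+n^2\,\PP(G_n^c\mid\cF_k).
\]
This bound also holds when $S_k$ is not admissible, since the conditional probability is then $1$.

Fix $p\ge2$. The last term has $L^p$ norm at most $n^2\PP(G_n^c)^{1/p}\le1$. Also $|Y_k|\le n^2$, so \eqref{eq:increment} gives $\|Y_k-Y_{k-1}\|_p\le3\Delta$. Hence
\[
\|M_1-Y_0\|_p\le C\Delta\qquad\text{and}\qquad\|M_{k+1}-M_k\|_p\le C\Delta\quad(1\le k<H).
\]
Moreover, $\|\bar T-M_H\|_p\le2\|\bar T-T\wedge H\|_p\le1$, because $T\wedge H$ is $\cF_H$-measurable and equals $\bar T$ on $G_n$. By \eqref{eq:burk},
\[
\|\bar T-Y_0\|_p\le C_p\sqrt H\,\Delta\le C_p\,n^{1/2+8\delta}.
\]
Since $p$ is arbitrary, $|T-Y_0|\le n^{1/2+9\delta}$ w.o.p. The median of $T$ therefore satisfies the same bound, and the proposition follows.

\medskip\noindent
\textbf{Proof of \eqref{eq:useless}.} Write $Z=Z_k(S)+u$. Let $w$ be a particle in $U(S)$, and let $(y,j)\in S$ witness this. For $k+u\le t\le n^2$, \ref{G1} gives
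\[
|w(t)-y|+1\le\sqrt d+2+h(\Delta+1)^{1/2}+h(t-u-j)^{1/2}\le h^5+h(t-u-j)^{1/2}.
\]
Thus $B(w(t),1)\times\{t\}\subset Z$. Now take a relay from $Z$ that ends in $B(x,1)$ at a time $t\le n^2$ and has a carrier in $U(S)$. If its final carrier is in $U(S)$, then $(x,t)\in Z$. Otherwise, the part after its last carrier in $U(S)$ is a relay from $Z$ that avoids $U(S)$. In both cases $a^S(Z)\le t$. So $a^S(Z)\le a(Z)$, and the reverse inequality is clear.

\medskip\noindent
\textbf{Proof of \eqref{eq:sandwich}.} Write $Z=Z_k(S_k)$, and take a relay from $B(1)$ that ends in $B(x,1)$ at time $t$. If $t\le k$, then $(x,k)\in Z$. If $t>k$, then either the relay starts in $B(1)\times[k,\infty)\subset Z$, or its carrier at time $k$ is at an informed point, which lies in $Z$. This proves the first inequality.

For the second, let $(z,t)\in Z+\Delta$ with $t\le n^2$. We claim that every particle $w'$ with $w'(t)\in B(z,1)$ is informed at time $t$. There is $(y,j)\in S_k$ with $|z-y|\le h^5+h\sqrt u$, where $u=t-\Delta-j\ge0$. There is also an informed point $(z_0,t_0)$ with $|z_0-y|\le\sqrt d$ and $t_0\le j+h$; for $y=0$ this comes from \ref{G3}. Then
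\[
h(1+|w'(t)-z_0|)\le2h^6+h^2\sqrt u\le2h^6+h^4+u\le t-t_0,
\]
so the claim follows from \ref{G4}. Consequently, every relay from $Z+\Delta$ that ends by time $n^2$ carries the message. If instead $(x,t)\in Z+\Delta$ with $t\le n^2-h$, then a particle visits $B(x,1)$ during $[t,t+h]$ by \ref{G3}, and it is informed by the claim. Thus $T\le a(Z+\Delta)+h$. Finally, $k\le a(Z+\Delta)$ by definition.

\medskip\noindent
\textbf{Proof of \eqref{eq:increment}.} On $G_n$, property \ref{G2} shows that $S=S_{k-1}$ and $S'=S_k$ are related as follows: $S\subset S'$, and for each $(y',j')\in S'$ there is $(y,j)\in S$ with $j\le j'$ and $|y-y'|\le3h$. Fix any deterministic admissible sets $S,S'$ so related, and write $Z=Z_{k-1}(S)$ and $Z'=Z_k(S')$. Since $Z+1\subset Z'$, we have $f_k(S')\le f_{k-1}(S)+1$.

Conversely, let $(z,t)\in Z'$ with $t+\Delta\le n^2$. There is $z_0$ such that $|z-z_0|\le3h+1$ and $B(z_0,1)\times[t,\infty)\subset Z$. On $G_n$, a particle visits $B(z_0,1)$ during $[t,t+h]$. By \ref{G4}, a relay leads from that visit to every particle lying in $B(z,1)$ at time $t+\Delta$. As in the proof of \eqref{eq:sandwich}, it follows that $a(Z)\le a(Z'+\Delta)+h$ on $G_n$. Taking expectations gives $f_{k-1}(S)\le f_k(S')+\Delta+h+1$.
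\end{proof}

\section{Proof of Theorem~\ref{thm:shape}}\label{sec:shape}

We first identify the speed from the medians $\varphi$, and then show that it governs all relays in a large window.

\subsection{Construction of the speed}
Fix $\eps\in(0,1/4)$ and $\delta=1/100$, and put $\beta=n^{1/2+\eps}$. Let $\Gamma=d^{-1}\Z^d$, so that every point of $\R^d$ is within $1/2$ of $\Gamma$. Let $E_n$ be the event that $G_n$ holds and
\[
|T_s(y,x)-\varphi(|x-y|)|\le\beta
\]
for all integers $s\in[0,n^2]$ and all $x,y\in\Gamma$ with $|y|,|x-y|\le2n$. By Propositions~\ref{prop:crude} and~\ref{prop:conc}, $E_n$ holds w.o.p.

\begin{lemma}\label{lem:slow}
On $E_n$, the following holds for every $\rho\in[0,n]$. If $(w,s)\to(w',t)$ with $s\le n^2$, $|w(s)|\le n+1$ and $|w'(t)-w(s)|\ge\rho-2$, then $t-s\ge\varphi(\rho)-C\beta$.
\end{lemma}

\begin{proof}
Let $|y'|\le3$ and $|x|\le n+3$. By \ref{G3} and \ref{G4}, w.o.p.\ $T_0(0,x)\le7h+T_{7h}(y',x)$. With Proposition~\ref{prop:conc}, this gives
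\begin{equation}\label{eq:lip}
|\varphi(\rho)-\varphi(\rho')|\le C\beta\qquad\text{for }\rho,\rho'\in[0,n+3]\text{ with }|\rho-\rho'|\le3.
\end{equation}
Stop the given relay when it first comes to distance at least $\rho-2$ from $w(s)$. This distance is then in $[\rho-2,\rho]$. Choose $y,x\in\Gamma$ within $1/2$ of the two ends of the stopped relay. Then $|x-y|$ is within $3$ of $\rho$, and $T_{\lfloor s\rfloor}(y,x)\le t-s+1$. The definition of $E_n$ and \eqref{eq:lip} give the claim.
\end{proof}

\begin{proposition}\label{prop:linear}
There is $v=v(\lambda)$, bounded away from $0$ and $\infty$ on $J$, such that
\[|\varphi(\rho)-\rho/v|\le C(1+\rho)^{1/2+\eps}\qquad\text{for all }\rho\ge0.\]
\end{proposition}

\begin{proof}
Let $\rho,\rho'\ge0$ with $\rho+\rho'\le n$, and put $x=\rho e_1$ and $x'=(\rho+\rho')e_1$. By \eqref{eq:apriori}, $\varphi\le h(n+5)$ on $[0,n]$, so all times below are smaller than $n^2$.

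W.o.p.\ a relay from $B(1)$ reaches $B(x,1)$ by time $\varphi(\rho)+\beta+1$. Let $s=\varphi(\rho)+\beta+1+3h$, which is deterministic. W.o.p.\ another relay leaves $B(x,1)$ at or after time $s$ and reaches $B(x',1)$ by time $s+\varphi(\rho')+\beta+1$. Property \ref{G4} joins the two. By Proposition~\ref{prop:conc} applied to $x'$,
\[
\varphi(\rho+\rho')\le\varphi(\rho)+\varphi(\rho')+C\beta.
\]
Conversely, w.o.p.\ a relay from $B(1)$ reaches $B(x',1)$ by time $\varphi(\rho+\rho')+\beta+1$. Cut it when it first comes to distance at least $\rho-2$ from its start. The two parts have displacements at least $\rho-2$ and $\rho'-2$. Lemma~\ref{lem:slow} gives
\[
\varphi(\rho+\rho')\ge\varphi(\rho)+\varphi(\rho')-C\beta.
\]
Taking $n$ to be the larger of $\lceil\rho+\rho'\rceil$ and a fixed large integer, we conclude that
\begin{equation}\label{eq:additive}
|\varphi(\rho+\rho')-\varphi(\rho)-\varphi(\rho')|\le C(1+\rho+\rho')^{1/2+\eps}\qquad\text{for all }\rho,\rho'\ge0.
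\end{equation}

Apply \eqref{eq:additive} at the scales $2^k\rho$ and sum the errors. This shows that $\psi(\rho)=\lim_k2^{-k}\varphi(2^k\rho)$ exists and that $|\psi(\rho)-\varphi(\rho)|\le C(1+\rho)^{1/2+\eps}$. By \eqref{eq:additive} again, $\psi$ is additive. It is also non-negative, so $\psi(\rho)=\mu\rho$ for some $\mu\ge0$, which does not depend on $\eps$. Finally, \eqref{eq:apriori} gives
\[
(n-2)/h-1-C\beta\le\mu n\le h(n+5)+C\beta.
\]
For one fixed large $n$ the left side is positive, so $c\le\mu\le C$. Set $v=1/\mu$.
\end{proof}

\subsection{Cone estimate and proof of Theorem~\ref{thm:shape}}

\begin{proposition}[Cone estimate]\label{prop:cone}
Let $\eps>0$. W.o.p., for all $0\le s\le t\le n$ and all particles $w,w'$ with $|w(s)|\le n$:
\begin{enumerate}[label=(\roman*)]
\item if $|w'(t)-w(s)|\le v(t-s)-n^{1/2+\eps}$, then $(w,s)\to(w',t)$;
\item if $(w,s)\to(w',t)$, then $|w'(t)-w(s)|\le v(t-s)+n^{1/2+\eps}$.
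\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
It suffices to consider rational $\eps$. By the Borel--Cantelli lemma, the event of Proposition~\ref{prop:cone} with exponent $\eps/2$ almost surely holds for all large $n$. Take $s=0$ and $n=\lceil t\rceil$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
We may assume $\eps<1/4$. Let $K\ge2+\sup_Jv$ be an integer. We work on $E_{Kn}$ with exponent $\eps/2$, so that the corresponding $\beta$ and $h$ are $o(n^{1/2+\eps})$.

If (ii) failed, Lemma~\ref{lem:slow} with $\rho=v(t-s)+n^{1/2+\eps}$ and Proposition~\ref{prop:linear} would give $t-s\ge\rho/v-C\beta>t-s$.

For (i), choose $y,x\in\Gamma$ within $1/2$ of $w(s)$ and $w'(t)$, and let $s_1=\lceil s+3h\rceil$. Then
\[
s_1+T_{s_1}(y,x)\le s+|w'(t)-w(s)|/v+C\beta<t-3h.
\]
So some relay leaves $B(y,1)$ at or after time $s+3h$ and reaches $B(x,1)$ before time $t-3h$. Property \ref{G4} joins $(w,s)$ to its start, and its end to $(w',t)$.
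\end{proof}

\section{Proof of Theorem~\ref{thm:speed} and Corollary~\ref{cor:torus}}\label{sec:speed}

\subsection{Proof of Theorem~\ref{thm:speed}}
The divergence of the speed will follow from the next statement, proved in Section~\ref{subsec:blowup}.

\begin{proposition}\label{prop:gain}
There is $\kappa=\kappa(d)\in(0,1)$ such that for every $\lambda_0\in[\lambda_c/2,\lambda_c)$, some $\lambda\in(\lambda_0,\lambda_c)$ satisfies $v(\lambda)\ge v(\lambda_0)/(1-\kappa)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
Let $\lambda<\lambda'=b^d\lambda<\lambda_c$. The map $w\mapsto b\,w(\cdot/b^2)$ turns the system of intensity $\lambda'$ into a system of standard Brownian particles with intensity $\lambda$, contact distance $b$ and speed $v(\lambda')/b$. Reducing the contact distance to $1$ only removes relays, so $v(\lambda')/b\ge v(\lambda)$. Hence $\lambda^{-1/d}v(\lambda)$ is non-decreasing. In particular, $v$ is strictly increasing and tends to $0$ at $0$. By Proposition~\ref{prop:gain}, it tends to $\infty$ at $\lambda_c$.

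It remains to prove continuity. Let $\lambda<\lambda'$ in $J$ with $\lambda'-\lambda\le n^{-d-1}$, and couple the systems so that $\Pi\subset\Pi'$. Let $K=2+\sup_Jv$. The expected number of particles of $\Pi'\setminus\Pi$ that visit $B(Kn)$ during $[0,n]$ is $O(1/n)$. So with positive probability there is no such particle, $\Pi$ satisfies \ref{G3}, and both systems satisfy Proposition~\ref{prop:cone} with error $n^{2/3}$.

On this event, let $\rho=v(\lambda')n-2n^{2/3}$. Choose visits by particles of $\Pi$ to $B(1)$ during $[0,h]$ and to $B(\rho e_1,1)$ during $[n-h,n]$. They are joined by a relay in $\Pi'$, by (i). This relay stays in $B(Kn)$ by (ii), so it is a relay in $\Pi$. Now (ii) for $\Pi$ gives $\rho-2\le v(\lambda)n+n^{2/3}$. Therefore $0\le v(\lambda')-v(\lambda)\le4n^{-1/3}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gain}}\label{subsec:blowup}
We begin with a standard consequence of criticality. An \emph{$R$-shortcut at $y$} is a path of the Gilbert graph inside $B(y,2R)$ from a vertex in $B(y,R/10)$ to a vertex in $B(y+Re_1,R/10)$.

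\begin{lemma}\label{lem:shortcut}
There is $c_1=c_1(d)>0$ such that at intensity $\lambda_c$, for all large $R$, an $R$-shortcut at $0$ exists with probability at least $c_1$.
\end{lemma}

\begin{proof}
Let $A_R$ be the event that a path of the Gilbert graph joins $B(R)$ to the complement of $B(2R)$. It depends only on the points in $B(2R+1)$. Suppose that $\PP_{\lambda_c}(A_R)<c_0$. The same inequality then holds at some $\lambda>\lambda_c$. At that intensity, an infinite component yields an infinite $*$-connected set of sites of $(R/\sqrt d)\Z^d$ at which the translate of $A_R$ occurs. The range of dependence of these events, measured in sites, depends only on $d$. A Peierls argument rules this out if $c_0=c_0(d)$ is small. Hence $\PP_{\lambda_c}(A_R)\ge c_0$.

On $A_R$, there are vertices $p\in B(R)$ and $q$, with $R\le|p-q|\le R+1$, that are joined inside $B(p,R+1)$. There is a family of at most $C(d)$ pairs $(y,y')$ with $|y-y'|=R$ such that any such $p$ and $q$ lie within $R/10$ of $y$ and $y'$ for some pair. A union bound and invariance under isometries conclude the proof.
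\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Set $\kappa=c_1/500$ and $v_0=v(\lambda_0)$. For $\lambda\in[\lambda_0,\lambda_c]$, view $\Pi$ as the union of a system of \emph{blue} particles of intensity $\lambda_0$ and an independent system of intensity $\lambda-\lambda_0$. In this proof, constants may depend on $\lambda_0$ but not on $\lambda$.

Put $\beta=n^{2/3}$. Apply \ref{G3} and Proposition~\ref{prop:cone} to the blue particles, with a constant multiple of $n$ in place of $n$. We obtain an event $L_n$, holding w.o.p., on which the following is true for times in $[0,2n/v_0]$ and positions in $B(2n)$.
\begin{enumerate}[label=(B.\arabic*)]
\item\label{B1} Every unit ball is visited by a blue particle in every time interval of length $\beta$.
\item\label{B2} If $w,w'$ are blue and $t-s\ge|w'(t)-w(s)|/v_0+\beta$, a blue relay joins $(w,s)$ to $(w',t)$.
\item\label{B3} A blue relay of duration at most $n/v_0$ that starts in $B(3n/2)$ stays in $B(3n)$.
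\end{enumerate}
By \ref{B1} and \ref{B2},
\begin{equation}\label{eq:move}
\text{from a blue particle at $z$, a blue relay reaches $B(y,1)$ within time $|y-z|/v_0+3\beta$.}
\end{equation}

For $\mu\le1/v_0$, let $F(n,\mu)$ be the event that some relay inside $B(3n)\times[0,\mu n]$ goes from a blue particle in $B(1)$ to a blue particle in $B(ne_1,1)$. Put $\mu_0=(1-2\kappa)/v_0$. Given a large integer $n_0$, define
\[
n_{k+1}=\lfloor n_k^{1/8}\rfloor\,n_k,\qquad\mu_{k+1}=\mu_k+n_k^{-1/10},\qquad p_k=\PP_\lambda\big(F(n_k,\mu_k)^c\big).
\]
For $n_0$ large, $\mu_k\le(1-\kappa)/v_0$ for all $k$. We will show that
\begin{equation}\label{eq:trigger}
\text{at intensity $\lambda_c$, the event $F(n,\mu_0)$ holds w.o.p.,}
\end{equation}
and that for $n_0$ large, all $\lambda\in[\lambda_0,\lambda_c]$ and all $k\ge0$,
\begin{equation}\label{eq:recursion}
p_k\le n_k^{-10}\quad\Longrightarrow\quad p_{k+1}\le n_{k+1}^{-10}.
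\end{equation}
The event $F(n_0,\mu_0)$ depends on a set of trajectories of finite $\nu$-measure, so $p_0$ is continuous in $\lambda$. By \eqref{eq:trigger}, we can choose $n_0$ and then $\lambda\in(\lambda_0,\lambda_c)$ so that $p_0\le n_0^{-10}$. Then $p_k\to0$ by \eqref{eq:recursion}. Proposition~\ref{prop:cone}(ii) at this $\lambda$ gives $n_k\le v(\lambda)\mu_kn_k+o(n_k)$, which proves the proposition.

\medskip\noindent
\textbf{Proof of \eqref{eq:trigger}.} Let $N=\lfloor n^{1/8}\rfloor$, $R=n/(10N)$ and $y_i=10iRe_1$. Call a particle \emph{slow} if it stays within $R$ of its starting point until time $2n/v_0$. Say that test $i$ succeeds at time $t$ if, at that time, there is an $R$-shortcut at $y_i$ made of slow particles, with both ends blue.

For deterministic $t\le2n/v_0$, this has probability at least $c_1/5$. Indeed, Lemma~\ref{lem:shortcut} applies, the two ends of a shortcut are blue with probability $(\lambda_0/\lambda_c)^2\ge1/4$, and w.o.p.\ all particles concerned are slow, since $R^2/n\ge cn^{3/4}$. Whatever $t$ is, test $i$ depends only on the particles starting in $B(y_i,3R)$, and these balls are disjoint.

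Set $t_0=\beta$. For $0\le i<N$, perform test $i$ at time $t_i+R/(10v_0)+2\beta$, and put
\[
t_{i+1}=t_i+5\beta+\begin{cases}9.2\,R/v_0&\text{if it succeeds,}\\10\,R/v_0&\text{otherwise.}\end{cases}
\]
All these times are below $2n/v_0$. As $t_i$ is a function of the earlier tests, each test succeeds with conditional probability at least $c_1/5$. So w.o.p.\ at least $c_1N/10$ tests succeed, in which case
\[
t_N\le(1-0.008\,c_1)\,n/v_0+(5N+1)\beta\le\mu_0n.
\]
On $L_n$, we show by induction that a relay from a blue particle in $B(1)$ reaches a blue particle in $B(y_i,1)$ by time $t_i$. For $i=0$ this is \ref{B1}. If test $i$ fails, we use \eqref{eq:move}. If it succeeds, \ref{B2} brings the message to the first end of the shortcut at the time of the test. The message crosses the shortcut instantly and is then within $9.1R$ of $y_{i+1}$, so \eqref{eq:move} completes the step. When $t_N\le\mu_0n$, the whole relay stays in $B(3n)$ by \ref{B3}. Thus $F(n,\mu_0)$ holds.

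\medskip\noindent
\textbf{Proof of \eqref{eq:recursion}.} Write $n=n_{k+1}$, $N=n/n_k$ and $y_i=in_ke_1$. For $0\le i<N$ and integer $s\in[0,2n/v_0]$, let $F_{i,s}$ be the translate of $F(n_k,\mu_k)$ by $(y_i,s)$. Call $i$ \emph{bad} if some $F_{i,s}$ fails.

Suppose that $L_n$ holds and that at most nine indices are bad. Start from a blue particle in $B(1)$ at a time at most $\beta$. Assume that the message has reached a blue particle in $B(y_i,1)$ by time $t$. If $i$ is not bad, \ref{B2} joins it to the relay provided by $F_{i,\lceil t+2\beta\rceil}$, and it reaches $B(y_{i+1},1)$ by time $t+\mu_kn_k+3\beta$. If $i$ is bad, it does so by time $t+n_k/v_0+4\beta$, by \eqref{eq:move}. As $\beta\le n_k^{3/4}$, the total time is at most
\[
\mu_kn+(4N+1)\beta+9n_k/v_0\le(\mu_k+Cn_k^{-1/8})\,n\le\mu_{k+1}n.
\]
The relay stays in $B(3n)$ by \ref{B3}, so $F(n,\mu_{k+1})$ holds.

If at least ten indices are bad, then two events $F_{i,s}$ and $F_{i',s'}$ with $|i-i'|\ge9$ fail. They depend on the particles visiting $B(y_i,3n_k)$ and $B(y_{i'},3n_k)$, respectively, before time $3n/v_0$. These balls are at distance at least $3n_k$, and $n_k^2/n\ge n^{3/4}$. So w.o.p.\ no particle visits both. Once such particles are deleted, the two events are independent. Hence both fail with probability at most $p_k^2+n^{-20}$. There are at most $n^3$ pairs to consider, and $n_k\ge n^{8/9}$, so
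\[
p_{k+1}\le\PP(L_n^c)+n^3\big(n^{-160/9}+n^{-20}\big)\le n^{-10}.\qedhere
\]
\end{proof}

\subsection{Proof of Corollary~\ref{cor:torus}}
We may assume $\eps<1/4$. Put $\beta=L^{1/2+\eps/2}$, and consider times up to $\sqrt d\,L/v$. For a point $y$ of the torus, couple the system with the one in $\R^d$ so that the particles starting in $B(y,L/3)$ coincide. By \ref{G1}, whose proof also applies on the torus, the two systems agree in $B(y,L/4)$ throughout this time, with overwhelming probability in $L$.

Apply Proposition~\ref{prop:cone} with $n$ of order $L$ and exponent $\eps/4$. By (ii), a relay in $\R^d$ of duration at most $L/(10v)$ that starts in $B(y,1)$ stays in $B(y,L/5)$. The same is true on the torus, as one sees by stopping a relay at its first exit from that ball. Such relays are therefore the same in both systems. Take a union bound over a $1$-net of points $y$. With probability tending to $1$, the torus then satisfies \ref{G3}, as well as (i) and (ii) with error $\beta$ for all durations up to $L/(10v)$.

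These statements extend to all durations, with error $C\beta$. For (ii), cut the time interval into a bounded number of pieces. For (i), cut a shortest space-time segment into a bounded number of equal pieces, and use \ref{G3} to find a particle near each cut point.

The largest distance from $w(0)$ is $\sqrt d\,L/2$. By (i), all particles are informed at time $\sqrt d\,L/(2v)+C\beta$. By \ref{G3}, some particle is within distance $1$ of the farthest point at a time within $\beta$ of $\sqrt d\,L/(2v)-C'\beta$. For $C'$ large, it is not informed at that time, by (ii).\qed

\appendix
\section{Proof of Proposition~\ref{prop:crude}}\label{app}

\subsection{A meeting estimate}
\begin{lemma}\label{lem:meet}
Let $u$ be large and let $\gamma:[0,u]\to\R^d$ be continuous. The set of trajectories $w$ such that $\sup_{t\le u}|w(t)-w(0)|\le u$ and $|w(t)-\gamma(t)|\le1/2$ for some $t\le u$ has $\nu$-measure at least $c(d)\sqrt u$.
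\end{lemma}

\begin{proof}
Write $w=z+W$, where $W$ is a Brownian motion from $0$. Given $W$, the points $z$ for which the meeting occurs form the $1/2$-neighbourhood of the curve $\gamma-W$. Its volume is at least $c|\gamma(u)-\gamma(0)-W(u)|$. The density of $W(u)$ is bounded by $Cu^{-d/2}$, so this volume exceeds $c\sqrt u$ with probability at least $3/4$, uniformly in $\gamma$. For large $u$, we also have $\sup_{t\le u}|W(t)|\le u$ with probability at least $3/4$.
\end{proof}

\subsection{Proof of the four properties}
\textbf{Proof of \ref{G1}.} By the reflection principle and a union bound over pairs of times in $n^{-1}\Z$, a Brownian motion $W$ violates the stated bound with probability at most $Cn^6e^{-ch^2}$. The points $z$ for which $z+W$ visits $B(n^3)$ have volume at most $C(n^3+\sup_{t\le n^2}|W(t)|)^d$. By Cauchy--Schwarz, the expected number of offending particles is smaller than any power of $n$. Since $\delta$ is arbitrary, we may also use \ref{G1} below with a smaller power of $n$ in place of $h$.

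\medskip\noindent
\textbf{Proof of \ref{G2}.} Choose $\eta\in(0,1/2)$ with $(1+2\eta)^d\max J<\lambda_c$, and let $g=h^{1/6}$. Divide time into steps of length $g^{-3}$. By \ref{G1} with $g$ in place of $h$, w.o.p.\ every particle visiting $B(n^3)$ moves by at most $\eta$ in each step. At the start of each step, join the particles at distance at most $1+2\eta$. After rescaling, this is a subcritical Gilbert graph. By \eqref{eq:sharp}, w.o.p.\ all components meeting $B(n^3)$, in all these graphs, have diameter at most $g$.

As long as a relay stays in $B(n^3-2)$, its carriers during one step belong to a single component. So it moves by at most $g+1$ in that step. Between times $s$ and $t$ it therefore moves by at most $(g+1)(g^3(t-s)+2)\le h(1+t-s)$. A relay starting in $B(n^2)$ thus never comes near the boundary of $B(n^3-2)$, and \ref{G2} follows.

\medskip\noindent
\textbf{Proof of \ref{G3}.} By Lemma~\ref{lem:meet} with a constant path, a given ball of radius $1/2$ is empty throughout $[j,j+h/2]$ with probability at most $e^{-c\sqrt h}$. Take a union bound over integers $j\in[0,n^2]$ and centres in $d^{-1}\Z^d\cap B(2n^2)$.

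\medskip\noindent
\textbf{Proof of \ref{G4}.} Let $r=\lfloor h^{1/(d+6)}\rfloor$, and assume \ref{G1} with $r^{1/3}$ in place of $h$. We first show that the message can be steered at scale $r$. We claim that w.o.p., for every integer $s\in[0,n^2-r^2]$, every particle $w$ with $w(s)\in B(2n^2)$ and every $y\in\Z^d\cap B(w(s),2r)$,
\begin{equation}\label{eq:steer}
(w,s)\to(\tilde w,s+r^2)\quad\text{for some particle $\tilde w$ with }\tilde w(s+r^2)\in B(y,r).
\end{equation}
Indeed, $w$ moves by at most $r$ during $[s,s+r]$. By Lemma~\ref{lem:meet}, the trajectories that meet $w$ during this interval and are within $6r$ of $y$ at time $s+r$ have measure at least $c\sqrt r$. By the Markov property, a fixed positive fraction of them lie in $B(y,r)$ at time $s+r^2$. By the Mecke formula, the expected number of triples $(w,s,y)$ for which $w$ moves by at most $r$ and \eqref{eq:steer} fails is at most $n^Ce^{-c\sqrt r}$. This proves the claim.

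Next we show that a particle cannot keep avoiding informed neighbours. Let $N=r^{d+1}$. Fix integers $0\le s_0\le t_0\le n^2$, and put $t_j=t_0+jr^2$. Consider particles $w,w'$ with $w(s_0),w'(t_0)\in B(2n^2)$, and give the message to $w$ at time $s_0$. Call the pair \emph{exceptional} if, for every $0\le j<N$, some informed particle is within $2r$ of $w'$ at time $t_j$, and yet $w'$ is not informed at time $t_N$.

Two independent Brownian motions at distance at most $2r$ are within distance $1$ after time $r^2$ with probability at least $cr^{-d}$. Apply the Markov property at $t_0,\dots,t_{N-1}$. Given the history up to $t_0$, a pair is exceptional with probability at most $(1-cr^{-d})^N\le e^{-cr}$. The expected number of pairs is polynomial in $n$. So w.o.p.\ no pair is exceptional, for any $s_0$ and $t_0$.

Finally, let $w,w',s,t$ be as in \ref{G4}, and write $\rho=|w'(t)-w(s)|$. Put $t_0=\lfloor t\rfloor-Nr^2$, and let $s_0$ be the integer in $[s,s+r^2)$ congruent to $t_0$ modulo $r^2$. By \ref{G1} and the hypothesis of \ref{G4}, for $0\le j\le N$,
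\[
|w'(t_j)-w(s_0)|\le\rho+2r^{d+3}\qquad\text{and}\qquad\frac{t_j-s_0}{r^2}\ge\tfrac12\,r^{d+4}(1+\rho).
\]
For each $j$, there is thus a walk in $\Z^d$ with $(t_j-s_0)/r^2$ steps, each of length $0$ or $1$, from a lattice point nearest to $w(s_0)$ to one nearest to $w'(t_j)$. We choose it close to the segment between these points. Applying \eqref{eq:steer} along this walk produces an informed particle within $2r$ of $w'$ at time $t_j$. As the pair is not exceptional, $(w,s_0)\to(w',t_N)$. Since $s\le s_0$ and $t_N\le t$, we conclude that $(w,s)\to(w',t)$.\qed

\end{document}
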